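\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\one}{\mathbf{1}}

\title{Nonlinear Fokker--Planck equations with linear multiplicative noise: path-by-path uniqueness and the critical regularity of the path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the random differential equation associated with
$$dX-\dv(DX)dt-\Delta\beta(X)dt=X\,dW\ \text{ in }(0,T)\times\R^d,\qquad X(0)=x\in L^1\cap L^\infty.$$
The datum may change sign, and $\beta'$ is only required to be positive and doubling, which allows all powers $\beta(r)=|r|^{m-1}r$, $m>0$. For Brownian noise we prove path-by-path existence and uniqueness in every dimension. This removes the local Lipschitz assumption from a theorem of Barbu and R\"ockner. For an individual driving path, well-posedness holds if the path is continuous when $d\ge3$, H\"older continuous when $d=2$, and $\frac14$-H\"older continuous when $d=1$. (If $d\le2$ and $\beta$ is not locally Lipschitz, uniqueness for all such paths is proved under a moment condition on the noise coefficients.) These requirements are optimal on the H\"older scale. Below them, uniqueness can fail for every $m<1$, and solutions can blow up for every $m>1$.
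\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{spde}
\begin{array}{l}
dX-\dv(DX)dt-\Delta\beta(X)dt=X\,dW\ \text{ in }Q:=(0,T)\times\R^d,\\[1mm]
X(0,\xi)=x(\xi),\quad \xi\in\R^d,\ d\ge1,
\end{array}
\end{equation}
with the noise
$$W(t,\xi)=\sum_{j=1}^Ne_j(\xi)b_j(t).$$
Here $b=(b_1,\dots,b_N)$ is a Brownian motion with respect to a normal filtration $(\mathcal F_t)_{t\ge0}$ on $(\Omega,\mathcal F,\mathbb P)$. Our standing hypotheses are the following.
{\it
\begin{itemize}
\item[\rm(i)] $D:\R^d\to\R^d$ is bounded and Lipschitz, and $e_j\in C^2_b(\R^d)\cap W^{2,1}(\R^d)$.
\item[\rm(ii)] $\beta(r)=\int_0^r\beta'(s)ds$, where $\beta':\R\setminus\{0\}\to(0,\infty)$ is Borel and locally integrable on $\R$, and there is $K\ge1$ with
\begin{equation}\label{doubling}
\beta'(r)\le K\beta'(s)\quad\text{whenever }\tfrac12\le r/s\le2.
\end{equation}
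\end{itemize}}
\noindent We put
$$g=\sum_{j=1}^N(|\nabla e_j|+|\Delta e_j|)\in L^1\cap L^\infty.$$
Some statements use one more hypothesis, which is void for $d\ge3$.
{\it
\begin{itemize}
\item[\rm(iii)] If $d\le2$, then either $\beta$ is locally Lipschitz on $\R$, or
\begin{equation}\label{moment}
\int_{\R^d}\ell_d\,g\,d\xi<\infty,\qquad \ell_1(\xi)=|\xi|,\quad \ell_2(\xi)=\log(1+|\xi|).
\end{equation}
\end{itemize}}
Hypothesis (ii) holds for $\beta(r)=|r|^{m-1}r$ with any $m>0$. It thus covers porous media and fast diffusions, among them the Plastino--Plastino model of statistical mechanics (see \cite{Frank}). It also holds for the boson nonlinearity $\beta(r)=\operatorname{sign}(r)\log(1+|r|)$.

The substitution $X=e^Wy$ turns \eqref{spde} into
\begin{equation}\label{rpde}
\frac{\partial y}{\partial t}=e^{-W}\Delta\beta(e^Wy)+e^{-W}\dv(De^Wy)-\frac12\,\mu y\ \text{ in }Q,\qquad y(0)=x,
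\end{equation}
where $\mu=\sum_je_j^2$. This equation is meaningful for every continuous path $b$ with $b(0)=0$.

Barbu and R\"ockner \cite[Theorem 2.2]{BR18} obtained a strong solution to \eqref{rpde} for each such path. Their assumptions imply (i) and (ii). In addition, their $D$ is integrable, and their $\beta$ is $C^2$ away from $0$, concave on $(0,\infty)$ and convex on $(-\infty,0)$. They proved uniqueness and adaptedness when $\beta$ is locally Lipschitz, which excludes fast diffusions, and left uniqueness in general as an open problem.

We show that, for every $x$, uniqueness holds for almost every Brownian path, under (i) and (ii) alone. For an arbitrary continuous path the answer depends on the dimension: it is positive for $d\ge3$ and negative for $d=1,2$. Under (iii), the critical H\"older exponent of the path is $\frac14$ for $d=1$, while any positive exponent suffices for $d=2$.

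The exponent $\frac14$ has a heuristic explanation. Where the diffusivity $\beta'(X)$ has size $a$, an oscillation of $W$ with amplitude $\ve$ and frequency $a$ acts on average as a localized potential of size $a\ve^2$. On the line, such a potential produces growth at rate $a\ve^4$. For an $\alpha$-H\"older path one may have $\ve=a^{-\alpha}$, and the rate stays bounded as $a\to\infty$ exactly when $\alpha\ge\frac14$. Both ingredients are known for linear equations; see \cite{HSV} for time-periodic potentials and \cite{Simon} for weakly coupled potentials. Non-uniqueness and blow-up caused by a localized nonlinear source were studied in \cite{CER,GL}.

The closest earlier result is due to Fehrman and Gess \cite{FG}. They solved the analogous uniqueness problem on a smooth bounded domain with Dirichlet conditions, for kinetic solutions with nonnegative data, $D=0$, $\beta(r)=|r|^{m-1}r$, $m>0$, and every continuous path. Before that, the case $m>1$ was treated on bounded domains in \cite{BR11} and \cite{Gess}. Our counterexamples show that well-posedness for every continuous path does not carry over to $\R$ or $\R^2$. For probabilistic theories of \eqref{spde} with $D=0$, which concern adapted solutions, see \cite{RRW,BRR,DGG,RWX}. For uniqueness without noise, see \cite{BC,BLR}.

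From \cite{Gess,FG} we take the idea of absorbing the noise, on short time intervals, into a strictly superharmonic weight. For $d\le2$ no positive weight of this kind exists on $\R^d$, and we use instead a weight built from the solution itself. This works as long as the solution is not identically zero. The zero solution is handled by a linear $L^\infty$ estimate, which is the only place where the H\"older exponent enters. A Kato inequality, proved by linear duality in the Appendix, replaces the kinetic formulation and allows signed data.

\section{Notation and the main results}

We write $L^p=L^p(\R^d)$, with norm $|\cdot|_p$, and $H^{k}=H^{k}(\R^d)$. The ball of radius $L$ about $0$ is $B_L$. We set $\chi_L=\chi(\cdot/L)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. The fundamental solution of $-\Delta$ is denoted by $\Gamma$. Integrals without a domain are over $\R^d$.

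A \emph{path} is a function $b\in C([0,T];\R^N)$ with $b(0)=0$, and $\varpi$ denotes its modulus of continuity. We call a path \emph{admissible} if
$$
\begin{array}{ll}
d=1:& b\in C^{1/4}([0,T];\R^N),\\
d=2:& b\in C^{\alpha}([0,T];\R^N)\text{ for some }\alpha>0,\\
d\ge3:&\text{no further condition is imposed.}
\end{array}
$$
A \emph{strong solution} to \eqref{rpde} is a function $y$ with $y(0)=x$ and
\begin{equation}\label{class}
y\in W^{1,2}([0,T];H^{-1})\cap L^\infty(Q)\cap L^\infty(0,T;L^1),\qquad \nabla\beta(e^Wy)\in L^2(Q),
\end{equation}
which satisfies the equation in $H^{-1}$ for a.e.\ $t$. Such a function is weakly continuous in $L^2$. The class \eqref{class} contains the one used in \cite{BR18}; we neither require nor assert that $\beta(e^Wy)$ itself is in $L^2(Q)$.

\begin{theorem}\label{main}
Assume {\rm(i)} and {\rm(ii)}. Let $b$ be admissible and $x\in L^1\cap L^\infty$.
\begin{itemize}
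\item[\rm(a)] Equation \eqref{rpde} has a largest and a smallest strong solution. Every strong solution satisfies $\sup_t|y(t)|_\infty\le C|x|_\infty$, with $C$ independent of $x$.
\item[\rm(b)] If {\rm(iii)} holds, there is exactly one strong solution $y(\cdot,x)$. It is nondecreasing in $x$, and so is nonnegative if $x\ge0$. If $x_n\to x$ in $L^1$ and $\sup_n|x_n|_\infty<\infty$, then $\sup_t|y(t,x_n)-y(t,x)|_1\to0$.
\item[\rm(c)] If $d\ge3$, then for all $x,\bar x\in L^1\cap L^\infty$,
\begin{equation}\label{lip}
\sup_{t\le T}|(y(t,x)-y(t,\bar x))^+|_1\le C|(x-\bar x)^+|_1,
\end{equation}
with $C$ independent of $x$, $\bar x$ and $\beta$.
\end{itemize}
\end{theorem}

By a strong solution to \eqref{spde} we mean a continuous adapted $H^{-1}$-valued process $X$ such that, almost surely, $X\in L^\infty(Q)\cap L^\infty(0,T;L^1)$, $\nabla\beta(X)\in L^2(Q)$ and
\begin{equation}\label{ito}
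X(t)=x+\int_0^t\big(\Delta\beta(X)+\dv(DX)\big)ds+\sum_{j=1}^N\int_0^te_jX\,db_j,\quad t\in[0,T].
\end{equation}

\begin{theorem}\label{stoch}
Assume {\rm(i)} and {\rm(ii)}, let $d\ge1$, and let $b$ be a Brownian motion. For each $x\in L^1\cap L^\infty$, almost surely, equation \eqref{rpde} has exactly one strong solution $y$. The process $X=e^Wy$ is adapted and is the unique strong solution to \eqref{spde}. It is nonnegative if $x\ge0$.

If {\rm(iii)} holds, the exceptional null set can be chosen independently of $x$ and $T$. The maps $S(t,b):x\mapsto X(t)$ then form a measurable, order preserving cocycle on $L^1\cap L^\infty$:
\begin{equation}\label{cocycle}
S(t+s,b)=S\big(t,b(s+\cdot)-b(s)\big)\circ S(s,b)
\end{equation}
for all $s,t\ge0$ and all locally $\frac14$-H\"older paths $b$.
\end{theorem}

The next result shows that admissibility cannot be weakened on the H\"older scale.

\begin{theorem}\label{sharp}
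Let $d\in\{1,2\}$, $D=0$ and $\beta(r)=|r|^{m-1}r$, where $m>0$, $m\ne1$. There are $e_1,e_2,e_3\in C_c^\infty(\R^d)$, $T>0$ and a path $b$, which for $d=1$ belongs to $C^\alpha$ for all $\alpha<\frac14$, with the following properties.
\begin{itemize}
\item[\rm(a)] If $m<1$, equation \eqref{rpde} with $x=0$ has a nonnegative strong solution $y\not\equiv0$.
\item[\rm(b)] If $m>1$, there is a nonnegative $x\in C_c(\R^d)$ for which \eqref{rpde} has a unique strong solution on each $[0,T']$, $T'<T$, and $|y(t)|_1,|y(t)|_\infty\to\infty$ as $t\uparrow T$.
\end{itemize}
\end{theorem}

For $\frac12\le m<1$, \eqref{class} implies $y,\beta(e^Wy)\in L^2(0,T;H^1)$. So (a) gives non-uniqueness also in the class of \cite{BR18}.

We do not know whether \eqref{moment} can be dropped from Theorem \ref{main}(b). Without it, for $d\le2$ and $\beta$ not locally Lipschitz, the null set in Theorem \ref{stoch} may depend on $x$.

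\section{Proof of Theorem \ref{main}}

The path $b$ is fixed in this section, and it is assumed admissible only where this is stated. For $|\delta|\le1$ we consider the perturbed equation
\begin{equation}\label{pert}
y_t=e^{-W}\big(\Delta\beta(u)+\dv(Du)+\delta g\big)-\tfrac12\mu y,\qquad u=e^Wy.
\end{equation}
We call $u$ a \emph{$\delta$-solution} if $y$ satisfies \eqref{class} and \eqref{pert}. We call $u$ a \emph{$\delta$-subsolution} if it is bounded in $L^1\cap L^\infty$, weakly continuous in $L^2$, $\beta(u)\in L^2(0,T;H^1_{\rm loc})$, and \eqref{pert} holds with ``$\le$'' in $\mathcal D'(Q)$. The change $u\to-u$, $\delta\to-\delta$, $\beta(r)\to-\beta(-r)$ preserves all hypotheses; we refer to it as symmetry.

By \eqref{doubling}, $|\beta(r)|\ge|\beta(r)-\beta(r/2)|\ge|r|\beta'(r)/(2K)$. Treating separately the cases $|r-r'|\ge|r|/2$ and $|r-r'|<|r|/2$, we obtain, for $|r|,|r'|\le M$,
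\begin{equation}\label{betabd}
|r|\beta'(r)\le2K|\beta(r)|,\qquad |r|\,|\beta(r)-\beta(r')|\le C_M|r-r'|.
\end{equation}

A \emph{weight} on $[s,s']\times\R^d$ is a Lipschitz function $\vf=1+\vf_0$, with $\vf_0\ge0$, such that
$$\|\vf\|:=\operatorname{ess\,sup}\,(\vf+|\nabla\vf|+|\vf_t|)<\infty,$$
$\Delta\vf(t)$ is bounded in $L^1\cap L^\infty$, and
\begin{equation}\label{growth}
\sup_{t}\,\sup_{L\ge1}\int_{B_L}\big(L^{-2}\vf_0+L^{-1}|\nabla\vf_0|\big)d\xi<\infty.
\end{equation}

\begin{lemma}\label{kato}
Let $u_1$ be a $\delta_1$-subsolution, $u_2$ a $\delta_2$-solution, and $\vf$ a weight on $[s,s']\times\R^d$. Set
$$V=W-W(s),\quad z=e^{-V}(u_1-u_2),\quad w=\beta(u_1)-\beta(u_2),\quad \delta=\delta_1-\delta_2.$$
Then, for $s\le t\le s'$,
\begin{equation}\label{katoineq}
\begin{split}
\int(\vf z^+)(t)\le{}&\int(\vf z^+)(s)+C_1\|\vf\|\int_s^t\!\!\int z^+
+\int_s^t\!\!\int e^{-V}g\vf\,\big(\delta^+-\delta^-\one_{\{z>0\}}\big)\\
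&+\int_s^t\!\!\int e^{-V}w^+\big(\Delta\vf+C_1\|\vf\|\varpi(t-s)g\big),
\end{split}
\end{equation}
where $C_1$ depends only on $D$, the $e_j$ and $\sup|b|$.
\end{lemma}

\begin{proof}
With $\kappa=D\cdot\nabla V-\mu/2$, we have
$$z_t\le e^{-V}(\Delta w+\delta g)+\dv(Dz)+\kappa z.$$
Let $\phi\ge0$ be Lipschitz and compactly supported in $\xi$, with $\Delta\phi$ bounded, and put $\Phi=e^{-V}\phi$. Moving $\Phi$ inside the Laplacian gives
\begin{gather*}
(\phi z)_t\le\Delta(\Phi w)+\dv(D\phi z)+f,\\
f=(\phi_t-D\cdot\nabla\phi+\kappa\phi)z-2\nabla\Phi\cdot\nabla w-w\Delta\Phi+\delta g\Phi\in L^1((s,t)\times\R^d).
\end{gather*}
Since $(\phi z)(\Phi w)\ge0$, Lemma \ref{linkato} applies. On $\{\phi=0\}$ we have $f=0$ a.e. On $\{z=0\}$ we have $w=0$, hence $\nabla w=0$ and $f=\delta g\Phi$ a.e. Moreover,
$$\int_{\{z>0\}}(-2\nabla\Phi\cdot\nabla w-w\Delta\Phi)=\int(-2\nabla\Phi\cdot\nabla w^+-w^+\Delta\Phi)=\int w^+\Delta\Phi.$$
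We use this with $\phi$ multiplied by the time cutoff which decreases linearly from $1$ to $0$ on $[t-h,t]$. Letting $h\to0$, by weak lower semicontinuity, we get
\begin{equation}\label{local}
\begin{split}
\int(\phi z^+)(t)\le\int(\phi z^+)(s)+\int_s^t\!\!\int\Big[&(\phi_t-D\cdot\nabla\phi+\kappa\phi)z^++w^+\Delta\Phi\\
&+g\Phi\big(\delta^+-\delta^-\one_{\{z>0\}}\big)\Big].
\end{split}
\end{equation}

Next, \eqref{local} extends to every $\phi$ having the properties required of $\vf_0$ above. Indeed, apply it to $\phi\chi_L$. The term containing $D\cdot\nabla\chi_L$ is $O(L^{-1})$. For each $\ve>0$ we have $|w|\le\ve+C_\ve|z|$, because $\beta$ is continuous and $u_1,u_2$ are bounded. So \eqref{growth} and $|\nabla V|\le Cg$ give
$$\int w^+\big|2\nabla\Phi\cdot\nabla\chi_L+\Phi\Delta\chi_L\big|\le C\ve+CC_\ve L^{-1}.$$
The other terms converge as $L\to\infty$ by dominated convergence. Also,
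$$\Delta\Phi=e^{-V}\big(\Delta\phi-2\nabla V\cdot\nabla\phi+(|\nabla V|^2-\Delta V)\phi\big)\le e^{-V}\big(\Delta\phi+C_1\|\phi\|\varpi(t-s)g\big)$$
on $[s,t]$, so \eqref{katoineq} holds for such $\phi$.

If $d\le2$, constants satisfy \eqref{growth}, and we take $\phi=\vf$. If $d\ge3$, we take $\phi=\vf_0+(1+|\xi|^2/R^2)^{1-d/2}$. The second summand satisfies \eqref{growth} and has a nonpositive integrable Laplacian. We drop this Laplacian and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{comp}
Let $u_1$ be a $\delta_1$-subsolution and $u_2$ a $\delta_2$-solution, with $\delta_1\le\delta_2$. Then
$$\sup_{t\le T}|(u_1-u_2)^+(t)|_1\le C|(u_1-u_2)^+(0)|_1$$
in each of the following cases:
\begin{center}
{\rm(a)} $\delta_1<\delta_2$;\qquad {\rm(b)} $d\ge3$;\qquad {\rm(c)} $\beta$ is locally Lipschitz.
\end{center}
In {\rm(a)} and {\rm(c)}, $C$ depends on $u_1,u_2$ only through $\delta_2-\delta_1$ and their $L^\infty$ bounds. In {\rm(b)}, it is independent of $u_1$, $u_2$ and $\beta$.
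\end{lemma}

\begin{proof}
We use \eqref{katoineq} for $t-s\le\tau$.

In case (a), take $\vf=1$ and choose $\tau$ with $C_1\varpi(\tau)\sup|w|\le\delta_2-\delta_1$. The sum of the last two integrals is then nonpositive.

In case (b), take $\vf=1+\Gamma*g$. This is a weight, because $g\in L^1\cap L^\infty$ and $\int_{B_L}|\xi-\eta|^{k-d}d\xi\le CL^k$ for $k=1,2$, uniformly in $\eta$. Since $\Delta\vf=-g$, the last integral is nonpositive if $C_1\|\vf\|\varpi(\tau)\le1$.

In case (c), take $\vf=1$ and use $w^+\le Cz^+$.

In each case, Gronwall's lemma on finitely many consecutive intervals finishes the proof.
\end{proof}

We shall use the following chain rule (cf.\ \cite{AL}). Let $v\in W^{1,2}([s,s'];H^{-1})$ be bounded in $L^1\cap L^\infty$. Let $\eta\in C^1(\R)$ be convex, with $\eta(0)=\eta'(0)=0$ and $\eta'(v)\in L^2(s,s';H^1)$. Then
\begin{equation}\label{chain}
\partial_t\eta(v)\le\eta'(v)v_t\quad\text{weakly, with initial value }\eta(v(s)).
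\end{equation}
To see this, extend $v$ by $v(s)$ for $t<s$, divide
$$\eta(v(t))-\eta(v(t-h))\le\eta'(v(t))(v(t)-v(t-h))$$
by $h$, and let $h\downarrow0$.

\begin{lemma}\label{sup}
Let $b$ be admissible. There is $\tau>0$ such that every $\delta$-solution satisfies
\begin{equation}\label{supest}
|u(t)|_\infty\le\max\{4|u(s)|_\infty,|\delta|\}\quad\text{for }0\le t-s\le\tau.
\end{equation}
The number $\tau$ depends on $\beta$ only through $K$. It depends on $b$ only through $\varpi$ if $d\ge3$, and only through the H\"older exponent and a bound on the H\"older norm if $d\le2$.

If $b$ is any path and $\beta'\le K$ on $\{|r|\ge1\}$, then \eqref{supest} holds with $1$ in place of $|\delta|$, and $\tau$ depends on $\beta,b$ only through $K,\varpi$.
\end{lemma}

\begin{proof}
Let $\tau\le1$, $I=[s,s+\tau]\cap[0,T]$ and $M=\operatorname{ess\,sup}_{I\times\R^d}u$. By symmetry and weak continuity, it suffices to derive a contradiction from $M>\max\{4|u(s)|_\infty,|\delta|\}$. For the last assertion we may also assume $M>1$. Put $\bar a=\beta'(M)$ and
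\begin{equation}\label{Lambda}
\Lambda_1(S)=(1+S)^{1/4},\qquad\Lambda_2(S)=\log(e+S),\qquad\Lambda_d(S)=1\ \text{ for }d\ge3.
\end{equation}

\emph{Step 1. A rescaling adapted to the level $M$.} We construct $V$ and $G$ on $I\times\R^d$ such that $V(s)=0$, $|G|\le|\nabla V|$, the derivative $\partial_t(W-V)=\bar a\dv G$ is bounded, and
\begin{equation}\label{small}
\sup|V|+A\Lambda_d(\bar a\tau)\to0\ \text{ as }\tau\to0,\qquad A:=\sup_I\big(|\nabla V|_2+|\nabla V|_\infty\big),
\end{equation}
uniformly in $s$ and $M$.

If $d\ge3$, or in the situation of the last assertion, where $\bar a\le K$, take $V=W-W(s)$ and $G=0$. The quantity in \eqref{small} is then at most $C\varpi(\tau)$.

Otherwise $d\le2$ and $b\in C^\alpha$, where $\alpha=\frac14$ for $d=1$, and we may assume $0<\alpha\le\frac14$ for $d=2$. With $P_\sigma=e^{\sigma\Delta}$, define
\begin{align*}
V(t)&=W(t)-W(s)+\int_s^t\bar a\Delta P_{\bar a(t-r)}\big(W(r)-W(s)\big)dr\\
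&=P_{\bar a(t-s)}\big(W(t)-W(s)\big)+\int_0^{\bar a(t-s)}\Delta P_\sigma\big(W(t-\sigma/\bar a)-W(t)\big)d\sigma.
\end{align*}
The first formula gives $\partial_t(W-V)=-\bar a\Delta V$, so we take $G=-\nabla V$. The second, together with $\|\Delta P_\sigma\|_{L^\infty\to L^\infty}\le C/\sigma$, gives $|V|+|\Delta V|\le C\tau^\alpha$. For $p\in\{2,\infty\}$ we have $e_j\in W^{2,p}$, and hence
$$|\nabla P_\sigma e_j|_p\le C(1+\sigma)^{-1/2},\qquad|\nabla\Delta P_\sigma e_j|_p\le C\sigma^{-1/2}(1+\sigma)^{-1}.$$
Therefore
$$|\nabla V(t)|_p\le\frac{C(t-s)^\alpha}{(1+\bar a(t-s))^{1/2}}+C\bar a^{-\alpha}\int_0^{\bar a\tau}\frac{\sigma^{\alpha-1/2}}{1+\sigma}\,d\sigma\le\frac{C\tau^\alpha}{(1+\bar a\tau)^\alpha}.$$
Since $\Lambda_d(S)\le C(1+S)^\alpha$, this proves \eqref{small}. From now on, $\tau$ is so small that $|V|\le\frac1{10}$ and $A\le1$.

\emph{Step 2. A uniformly parabolic inequality.} The function $v=e^{-V}u/M$ satisfies $v\le2$, $v(s)\le\frac14$ and
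$$v_t=M^{-1}e^{-V}\big(\Delta\beta(u)+\delta g\big)+\dv(Dv)+\big(D\cdot\nabla V-\tfrac12\mu+\bar a\dv G\big)v.$$
On $\{v>\frac14\}$ we have $M/5\le u\le M$. Since $\max\{u,M/5\}$ is a Lipschitz function of $\beta(u)$, it follows that $(v-\frac14)^+\in L^2(I;H^1)$. Put $a=\beta'(u)$ on $\{v>\frac14\}$ and $a=\bar a$ elsewhere. Then $K^{-3}\bar a\le a\le K^3\bar a$, and on $\{v>\frac14\}$,
$$J:=M^{-1}e^{-V}\nabla\beta(u)=a(\nabla v+v\nabla V).$$
Let $\eta(r)=((r-\frac14)^+)^2$ and $\theta=\eta(v)$. We write $\eta',\eta''$ for $\eta'(v)$ and $2\cdot\one_{\{v>1/4\}}$. By \eqref{chain} and $|\delta|\le M$,
\begin{align*}
\theta_t\le{}&\dv(\eta'J+\bar av\eta'G)+D\cdot\nabla\theta+C\\
&-\eta''\nabla v\cdot J+\eta'\nabla V\cdot J-\bar a(\eta'+v\eta'')\nabla v\cdot G,
\end{align*}
with initial value $0$. The second line vanishes outside $\{v>\frac14\}$. On this set it is at most
$$-2a|\nabla v|^2+C\bar a\big(|\nabla v||\nabla V|+|\nabla V|^2\big)\le C\bar a|\nabla V|^2.$$
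Consequently,
$$\theta_t\le\dv(a\nabla\theta+\bar aF)+D\cdot\nabla\theta+C\bar a|\nabla V|^2+C,\qquad|F|\le C|\nabla V|.$$
Lemma \ref{linsup} gives
$$\theta\le C\big(A\Lambda_d(\bar a\tau)+A^2\Lambda_d(\bar a\tau)^2+\tau\big),$$
with $C$ independent of $M$ and $\bar a$. By \eqref{small}, we can fix $\tau$ so that the right side is at most $\frac1{16}$. Then $v\le\frac12$, and $u\le\frac12e^{1/10}M<M$ a.e.\ on $I\times\R^d$. This contradicts the definition of $M$.
\end{proof}

\begin{lemma}\label{compact}
Let $\beta_n$ satisfy {\rm(ii)} with a fixed $K$. Suppose that $\beta_n\to\beta$ locally uniformly, that the paths $b^n$ converge uniformly to $b$, and that $\delta_n\to\delta$. Let $u_n$ be uniformly bounded $\delta_n$-solutions for $(\beta_n,b^n)$, with $u_n(0)\to x$ in $L^1$. Then a subsequence converges, weakly in $L^2$ for every $t$, to a $\delta$-solution for $(\beta,b)$ with initial value $x$.
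\end{lemma}

\begin{proof}
We first derive bounds which are uniform in $n$, and omit this index. Lemma \ref{kato}, with $s=0$ and $\vf=1$, applied to the pairs $(u,0)$ and $(0,u)$, yields
$$\sup_t|u(t)|_1\le C\big(|u(0)|_1+|g|_1(1+\sup|\beta(u)|)\big)\le C.$$

As in \cite{BR18}, the energy estimate comes from testing with $\beta(y)$, which we truncate near $0$. For $c>0$, let $\eta(0)=\eta'(0)=0$ and $\eta''(r)=\beta'(r)\one_{\{|r|>c\}}$. Then $\eta'(y)\in L^2(0,T;H^1)$, and $|\eta'(y)|\le C$, $0\le\eta(y)\le C|y|$ uniformly in $c$. On $\{|y|>c\}$,
$$\nabla\eta'(y)=e^{-W}\frac{\beta'(y)}{\beta'(u)}\nabla\beta(u)-y\beta'(y)\nabla W.$$
The quotient is bounded below by \eqref{doubling}, and $|y|\beta'(y)\le C$ by \eqref{betabd}. So, for some $c_0>0$ independent of $c$,
$$\nabla\beta(u)\cdot\nabla\big(e^{-W}\eta'(y)\big)\ge\one_{\{|y|>c\}}\big(c_0|\nabla\beta(u)|^2-C|\nabla W|^2\big).$$
Furthermore,
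$$\langle\dv(Dy),\eta'(y)\rangle=\int\big(y\eta'(y)-\eta(y)\big)\dv D\le C|y|_1,$$
and the remaining terms of \eqref{pert} contribute at most $C(|y|_1+|g|_1)$. Hence \eqref{chain} gives $\iint_{\{|y|>c\}}|\nabla\beta(u)|^2\le C$. Letting $c\to0$, we obtain a bound for $\nabla\beta(u)$ in $L^2(Q)$. By \eqref{pert}, $y_t$ is then bounded in $L^2(0,T;H^{-1})$.

By the Arzel\`a--Ascoli theorem, along a subsequence, $\zeta u_n\to\zeta u$ in $C([0,T];H^{-1})$ for all $\zeta\in C_c^\infty$. We may also assume that $\beta_n(u_n)$ converges to some bounded $\omega$, weakly in $L^2(0,T;H^1_{\rm loc})$. Thus, for $\zeta\ge0$ and $k\in L^\infty(Q)$,
$$\iint_Q\zeta(\omega-\beta(k))(u-k)=\lim_n\iint_Q\zeta(\beta_n(u_n)-\beta_n(k))(u_n-k)\ge0.$$
Taking $k=u\pm\lambda k_0$, with $k_0\in L^\infty(Q)$, and letting $\lambda\downarrow0$ gives $\omega=\beta(u)$. We can now pass to the limit in \eqref{pert}, and the bounds above give \eqref{class}.
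\end{proof}

\noindent{\bf Proof of existence.} Assume that $b$ is admissible, or that $\beta'$ is bounded on $\{|r|\ge1\}$. In the second case, enlarge $K$ so that it is such a bound.

Suppose first that $\beta'$ is bounded above and below by positive constants. The right side $\mathcal A(t)y$ of \eqref{pert} is then Lipschitz from $L^2$ to $H^{-2}$, and
$$\langle\mathcal A(t)y,y\rangle\le-c|\nabla y|_2^2+C(1+|y|_2^2),\qquad\|\mathcal A(t)y\|_{H^{-1}}\le C(1+\|y\|_{H^1}).$$
Let $\Pi_n$ be the Fourier projection onto frequencies in $B_n$. The solutions of $y'=\Pi_n\mathcal A(t)y$, $y(0)=\Pi_nx$, are bounded in $L^2(0,T;H^1)\cap W^{1,2}([0,T];H^{-1})$. By the Aubin--Lions lemma, a subsequence converges locally in $L^2$ to a solution $y$ of \eqref{pert} in this space. With $a=\beta'(u)$, and $a=1$ where $u=0$, it satisfies
$$y_t=\dv(a\nabla y+ay\nabla W+Dy)+a\nabla W\cdot(\nabla y+y\nabla W)+(D\cdot\nabla W-\tfrac12\mu)y+\delta e^{-W}g.$$
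This is a linear, uniformly parabolic equation in divergence form with bounded measurable coefficients. Its fundamental solution has a Gaussian upper bound on $[0,T]$, by \cite{Aronson}. Since $x,g\in L^1\cap L^\infty$, the function $y$ is bounded in $L^1\cap L^\infty$. So $u$ is a $\delta$-solution.

For general $\beta$, let $\beta_n(0)=0$ and $\beta_n'(r)=\beta'(r_n)$, where $r_n$ is the point of $\{\frac1n\le|r|\le n\}$ nearest to $r\ne0$. Then $\beta_n$ is of the type just treated and satisfies our assumptions with the same $K$. By \eqref{betabd}, $\beta_n\to\beta$ locally uniformly. The corresponding solutions are uniformly bounded by Lemma \ref{sup}. Lemma \ref{compact} now gives, for each $|\delta|\le1$, a $\delta$-solution $u^\delta$ with $u^\delta(0)=x$.

The $u^\delta$ are uniformly bounded by Lemma \ref{sup} and nondecreasing in $\delta$ by Lemma \ref{comp}(a). Hence, by Lemma \ref{compact},
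\begin{equation}\label{max}
u^*:=\lim_{n\to\infty}u^{1/n}
\end{equation}
is a $0$-solution. By Lemma \ref{comp}(a) again, $u^*$ dominates every $0$-subsolution with initial value at most $x$, on any interval $[0,t]\subset[0,T]$. In particular it is the largest solution. By symmetry there is a smallest solution $u_*$. Iterating \eqref{supest} with $\delta=0$ completes the proof of Theorem \ref{main}(a).

\bigskip\noindent{\bf Uniqueness.} If $d\ge3$ or $\beta$ is locally Lipschitz, uniqueness and monotonicity in $x$ follow from Lemma \ref{comp}. So does \eqref{lip}. For the remaining case we need the following lemma.

\begin{lemma}\label{low}
Let $d\le2$ and assume \eqref{moment}. Let $u_1,u_2$ be $0$-solutions with $u_1(s)\le u_2(s)$ for some $s<T$. If $u_1(s)$ and $u_2(s)$ are not both zero, then $u_1\le u_2$ on $[s,s+\tau]$ for some $\tau>0$.
\end{lemma}

\begin{proof}
We first note that
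\begin{equation}\label{pot}
|\Gamma*k|_\infty+|\nabla\Gamma*k|_\infty+\sup_{L\ge1}\frac1L\int_{B_L}|\nabla\Gamma*k|\le C\big(|k|_\infty+|(1+\ell_d)k|_1\big)\quad\text{if }\int k=0.
\end{equation}
The gradient bounds follow from $|\nabla\Gamma(\xi)|=C|\xi|^{1-d}$ and do not need $\int k=0$. For the first term, the zero mean lets us subtract any function of $\xi$ from the kernel $\Gamma(\xi-\eta)$. If $d=1$, we use $\big||\xi-\eta|-|\xi|\big|\le|\eta|$. If $d=2$, we use
$$\big|\log|\xi-\eta|-\log(1+|\xi|)\big|\le\log(1+|\eta|)+\log(1+|\xi-\eta|^{-1}).$$

Let $V,z,w,\kappa$ be as in Lemma \ref{kato} and its proof. Choose $u\in\{u_1,u_2\}$ with $u(s)\ne0$, and put $v=e^{-V}u$. Choose $\zeta\in C_c^\infty$ with $\int\zeta v(s)=2$. With $Z=\zeta e^{-V}$, the equation gives
\begin{equation}\label{zetav}
(\zeta v)_t=\Delta(Z\beta(u))+\dv\big(D\zeta v-2\beta(u)\nabla Z\big)+\beta(u)\Delta Z+(\kappa\zeta-D\cdot\nabla\zeta)v.
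\end{equation}
Thus $n(t)=\int\zeta v(t)$ is Lipschitz, and $n\ge1$ on some interval $[s,s']$. On this interval define
$$\rho(t)=\frac{\zeta v(t)}{n(t)},\qquad\vf(t)=c+\Gamma*\big(g-|g|_1\rho(t)\big).$$
Since $\int\rho=1$, the potential is bounded, by \eqref{pot} and \eqref{moment}. We fix the constant $c$ so that $\vf\ge1$.

By \eqref{zetav}, $\rho_t=\Delta k_0+\dv k_1+k_2$, where the $k_i$ are bounded and supported in $\operatorname{supp}\zeta$. Also $\int k_2=0$, because $\int\rho$ is constant. Hence
$$\vf_t=|g|_1\big(k_0-\nabla\Gamma*k_1-\Gamma*k_2\big)$$
is bounded. Together with \eqref{pot}, this shows that $\vf$ is a weight.

Choose $\tau\le s'-s$ with $C_1\|\vf\|\varpi(\tau)\le1$. Since $\Delta\vf=-g+|g|_1\rho$, the second inequality in \eqref{betabd} gives
$$w^+\big(\Delta\vf+C_1\|\vf\|\varpi(\tau)g\big)\le|g|_1|\rho|w^+\le C|u|\big(\beta(u_1)-\beta(u_2)\big)^+\le Cz^+.$$
Now \eqref{katoineq} and Gronwall's lemma yield $z^+=0$ on $[s,s+\tau]$.
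\end{proof}

Let $b$ be admissible, and let $u_1,u_2$ be $0$-solutions with $u_1(0)\le u_2(0)$. By weak continuity, there is a largest $s$ such that $u_1\le u_2$ on $[0,s]$. Suppose $s<T$. Lemma \ref{low} then forces $u_1(s)=u_2(s)=0$. But then both solutions vanish on $[s,T]$ by Lemma \ref{sup}, a contradiction. This proves uniqueness and monotonicity.

It remains to prove continuity in $x$. Let $u$ and $u_n$ be the solutions with data $x$ and $x_n$. They are uniformly bounded. For $\delta>0$, Lemma \ref{comp}(a) and Lemma \ref{kato} with $\vf=1$ give, respectively,
\begin{gather*}
\sup_t|(u_n-u^\delta)^+(t)|_1\le C_\delta|x_n-x|_1,\\
\sup_t|(u^\delta-u)(t)|_1\le C\delta+C\iint_Qg\big(\beta(u^\delta)-\beta(u)\big).
\end{gather*}
Since $u=u^*$, the last expression tends to $0$ as $\delta\downarrow0$, by \eqref{max} and dominated convergence. Letting first $n\to\infty$ and then $\delta\downarrow0$, we get $\sup_t|(u_n-u)^+(t)|_1\to0$. The negative part is treated by symmetry. Theorem \ref{main} is proved.\qed

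\begin{remark}\label{rem}
If $\beta'$ is bounded on $\{|r|\ge1\}$, as it is in \cite{BR18}, the construction of $u^*$ and $u_*$ above is valid for every path. Also, Lemmas \ref{kato} and \ref{comp} do not use \eqref{doubling}. So, for $d\ge3$, uniqueness of strong solutions and \eqref{lip} hold for every continuous nondecreasing $\beta$.
\end{remark}

\section{Proof of Theorem \ref{stoch}}

Brownian paths are almost surely locally $\frac14$-H\"older, and so admissible in every dimension. We first show that $u^*$ and $u_*$ are adapted.

The restriction of $u^*$ to $[0,t]$ is the largest solution on that interval. So $u^*(t)$ depends only on $x$ and $b|_{[0,t]}$. Fix $R>0$ and $0\le\zeta\in L^2$, and consider the map
$$(x,b|_{[0,t]})\mapsto\int u^*(t)\zeta$$
on the closed subset of $L^1\times C([0,t];\R^N)$ where $b(0)=0$ and $|x|_\infty+\|b\|_{C^{1/4}}\le R$. Along a convergent sequence of arguments, by Lemmas \ref{sup} and \ref{compact}, every subsequence of the largest solutions has a further subsequence converging to a solution of the limit problem. That solution lies below the largest one. Hence the map is upper semicontinuous, and therefore Borel. It follows that $u^*(t)$ is $\mathcal F_t$-measurable. The same holds for $u_*(t)$, by symmetry.

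For $\zeta\in C_c^\infty$, the processes $e^{\pm W}\zeta$ are $H^1$-valued semimartingales, with
$$d(e^{\pm W}\zeta)=e^{\pm W}\zeta\big(\pm dW+\tfrac12\mu\,dt\big).$$
It\^o's product rule for $\langle y,e^W\zeta\rangle$ shows that every adapted strong solution $y$ to \eqref{rpde} gives a strong solution $e^Wy$ to \eqref{spde}. In particular, $u^*$ and $u_*$ satisfy \eqref{ito}. Conversely, let $X$ be a strong solution to \eqref{spde}. The product rule for $\langle X,e^{-W}\zeta\rangle$ shows that $e^{-W}X$ is almost surely a strong solution to \eqref{rpde}.

Both uniqueness assertions therefore follow once $u^*=u_*$ almost surely. For $d\ge3$ this is Theorem \ref{main}(b). Let $d\le2$, and test \eqref{ito} with $\chi_L$. On bounded sets, $|\beta(r)|\le\ve+C_\ve|r|$. Hence, for $X\in\{u^*,u_*\}$,
$$\int\big(|\beta(X)\Delta\chi_L|+|XD\cdot\nabla\chi_L|\big)\le C\ve L^{d-2}+C(C_\ve L^{-2}+L^{-1})|X|_1.$$
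The stochastic integrals converge in probability as $L\to\infty$. So, for each $t$, almost surely,
$$|(u^*-u_*)(t)|_1=\sum_{j=1}^N\int_0^t\Big(\int e_j(u^*-u_*)\,d\xi\Big)db_j.$$
The right side is a nonnegative continuous local martingale starting from $0$, so it vanishes identically. By weak continuity, $u^*=u_*$ on $[0,T]$ almost surely. If $x\ge0$, then $u^*\ge0$, since $0$ is a subsolution.

Under (iii), Theorem \ref{main}(b) applies to all locally $\frac14$-H\"older paths and all $x$ at once. This set of paths is invariant under shifts. If $u$ is the solution for $b$, then $u(s+\cdot)$ is a solution for $b(s+\cdot)-b(s)$ with initial value $u(s)$. Thus \eqref{cocycle} follows from uniqueness. The cocycle is Borel in $(x,b)$ and continuous in $t$ with values in $H^{-1}$, hence jointly measurable.\qed

\section{Proof of Theorem \ref{sharp}}

We construct the path together with an explicit subsolution.

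\medskip\noindent{\bf The spatial profiles.} Fix a nonzero radial $f\in C_c^\infty(B_1)$, and set
$$e_1=f,\qquad e_2=\Delta f,\qquad e_3=(m-1)f\Delta f+m|\nabla f|^2.$$
Then $\int e_3=\int|\nabla f|^2>0$. Of $\mu$ we shall use only that it is bounded and supported in $B_1$. The construction therefore also works with any basis of the span of the $e_j$, for instance an $H^{-1}$-orthonormal one as in \cite{BR18}.

Choose a radial $0\le\rho\in C_c^\infty(\R^d)$, positive on $\overline{B_1}$, with $\int\rho<\frac m2\int e_3$. Put $k=1+\frac1m$, and let $q$ be a smooth radial solution of
\begin{equation}\label{q}
k\Delta q=\rho-\frac m2\,e_3.
\end{equation}
For $r=|\xi|\ge1$, the function $r^{d-1}q'(r)$ is nondecreasing and has a negative limit $-\gamma$. Hence $q$ is bounded above, and
\begin{equation}\label{qfar}
\Delta q\ge0,\qquad q'(r)\le-\gamma r^{1-d}\qquad\text{for }r\ge1.
\end{equation}

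\medskip\noindent{\bf The path.} Let $T>0$ be small. Put $\tau=t$ if $m<1$, and $\tau=T-t$ if $m>1$. For $\tau>0$ define
$$a=e^{1/\tau},\qquad c=a^{1/(m-1)},\qquad\ve=\begin{cases}\tau^{-1}a^{-1/4},&d=1,\\ \tau^{1/3},&d=2.\end{cases}$$
Then $|c'/c|+|\ve'/\ve|\le C\tau^{-2}$. Let $\vartheta$ satisfy $d\vartheta/dt=a$. Define $b$, up to an additive constant which makes $b(0)=0$, by
$$b=\Big(\ve\sin\vartheta,\ m\ve\cos\vartheta,\ \frac m4\,\ve^2\sin2\vartheta\Big).$$
This expression tends to $0$ as $\tau\to0$. So $b$ is continuous on $[0,T]$, and it is smooth where $\tau>0$.

Let $d=1$. For small $\tau$, $\ve$ is increasing in $\tau$, $a\ve$ is decreasing in $\tau$, and $|b'|\le Ca\ve$. Given a small $h>0$, we have $a=1/h$ and $\ve=h^{1/4}|\log h|$ at $\tau=1/|\log h|$. For $\tau$ below this value, the oscillation of $b$ is at most $Ch^{1/4}|\log h|$. For $\tau$ above it, $|b'|\le Ch^{-3/4}|\log h|$. Hence $\varpi(h)\le Ch^{1/4}|\log h|$, and $b\in C^\alpha$ for every $\alpha<\frac14$.

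\medskip\noindent{\bf The subsolution.} Set
$$\sigma=(1+\ve^2q)^+,\qquad p=\ve f\sin\vartheta,\qquad U=c\,\sigma^{k/m}e^{p}.$$
For small $T$ we have $\sigma\le2$. By \eqref{qfar}, $\sigma$ is supported in $B_R$, where $R=C\ve^{-2}$ if $d=1$ and $R=C\exp(1/(\gamma\ve^2))$ if $d=2$. Our choice of $\ve$ gives
\begin{equation}\label{scales}
R^d\le Ca^{1/2},\qquad\tau^2a\ve^4R^{2-2d}\to\infty\ \text{ as }\tau\to0.
\end{equation}
We claim that, if $T$ is small enough,
\begin{equation}\label{sub}
U_t\le\Delta U^m+\big(W_t-\tfrac12\mu\big)U\quad\text{in }\mathcal D'(Q).
\end{equation}

On $\overline{B_1}$ we have $\sigma=1+\ve^2q>0$. Expanding in $\ve$ and using \eqref{q}, we find
\begin{align*}
\frac{\Delta U^m}U&=a\sigma^{-k/m}e^{(m-1)p}\big[\Delta\sigma^k+2m\nabla\sigma^k\cdot\nabla p+\sigma^k(m\Delta p+m^2|\nabla p|^2)\big]\\
&=a\big[m\ve\Delta f\sin\vartheta+\ve^2(k\Delta q+me_3\sin^2\vartheta)+O(\ve^3)\big]\\
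&=a\big[m\ve\Delta f\sin\vartheta+\ve^2\big(\rho-\tfrac m2e_3\cos2\vartheta\big)+O(\ve^3)\big].
\end{align*}
On the other hand, $U_t/U=p_t+O(\tau^{-2})$ and
$$W_t=p_t-ma\ve\Delta f\sin\vartheta+\tfrac m2a\ve^2e_3\cos2\vartheta+O(\tau^{-2}).$$
The oscillating terms cancel, and we are left with
$$\frac{\Delta U^m-U_t}U+W_t-\frac\mu2=a\ve^2\big(\rho+O(\ve)\big)+O(\tau^{-2}).$$
This is positive for small $\tau$, because $\min_{\overline{B_1}}\rho>0$ and $\tau^2a\ve^2\to\infty$.

Outside $B_1$ we have $p=W=\mu=0$. Where $\sigma>0$, we have $\sigma_t=2(\ve'/\ve)(\sigma-1)$. So, by \eqref{qfar},
$$U_t\le Cc\,\tau^{-2}\sigma^{k/m-1},\qquad\Delta U^m\ge k(k-1)\gamma^2\,c\,a\ve^4R^{2-2d}\sigma^{k-2}.$$
Since $(k/m-1)-(k-2)=m^{-2}>0$, \eqref{scales} gives $U_t\le\Delta U^m$ there for small $\tau$. The boundary of $\{\sigma>0\}$ contributes no singular part. Indeed, $\nabla q\ne0$ on it, $U$ is continuous, and $U^m$ is $C^1$ because $k>1$. This proves \eqref{sub}. Equivalently, $e^{-W}U$ satisfies \eqref{pert} with $\delta=0$ and ``$\le$''.

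\medskip\noindent{\bf Conclusion.} Let $m<1$. Then $c\le a^{-1}$, and \eqref{scales} gives $|U(t)|_1+|U(t)|_\infty\le Ca^{-1/2}\to0$ as $t\to0$. Also, $\nabla U^m$ is bounded. So $U$ is a $0$-subsolution on $[0,T]$ with $U(0)=0$. Since $\beta'$ is bounded on $\{|r|\ge1\}$, Remark \ref{rem} provides the largest solution $u^*$ with $x=0$. It satisfies $u^*\ge U$, which proves (a).

Let $m>1$ and $x=U(0)$. On $[0,T']$, $T'<T$, the path is smooth. By Theorem \ref{main} there is a unique solution $u$ on this interval, and $u\ge U$ by Lemma \ref{comp}(c). On $B_1$ we have $U\ge c/2$, and $c\to\infty$ as $t\uparrow T$. Since $W$ is bounded, (b) follows.\qed

\section{Appendix}

We prove the two linear facts used in Section 3. In both, $D$ is bounded and Lipschitz. The first rests on a penalized form of the classical duality method for the filtration equation (see \cite[Chapter 6]{Vazquez}).

\begin{lemma}\label{linkato}
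Let $\Sigma=(s,s')\times\R^d$. Let $z,w\in L^\infty(\Sigma)$ and $f\in L^1(\Sigma)$ vanish for large $|\xi|$, and let $z:[s,s']\to L^2$ be weakly continuous. If $zw\ge0$ and
$$z_t\le\Delta w+\dv(Dz)+f\quad\text{in }\mathcal D'(\Sigma),$$
then
$$0\le|z^+(s)|_1+\iint_{\{z>0\}}f+\iint_{\{z=0\}}f^+.$$
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and $\theta\in C_c^\infty(\Sigma)$ with $0\le\theta\le1$. Let $a$ be smooth and positive on $\overline\Sigma$, with $a=1$ for large $|\xi|$. The backward problem
$$\psi_t+a\Delta\psi-D\cdot\nabla\psi=\lambda(\psi-\theta),\qquad\psi(s')=0,$$
has a solution in $W^{1,2}([s,s'];L^2)\cap L^2(s,s';H^2)$. By the maximum principle, $0\le\psi\le1$. Integration by parts gives $|\int(D\cdot\nabla\psi)\Delta\psi|\le C|\nabla\psi|_2^2$. So, multiplying the equation by $\Delta\psi$, we obtain
$$-\frac12\frac d{dt}|\nabla\psi|_2^2+\int a|\Delta\psi|^2\le C|\nabla\psi|_2^2+\lambda|\nabla\theta|_2^2.$$
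Hence $\iint a|\Delta\psi|^2\le C_{\lambda,\theta}^2$, with a constant independent of $a$. By mollification, $\psi$ may be used as a test function in the inequality for $z$. This gives
\begin{equation}\label{dual}
\lambda\iint z(\theta-\psi)\le|z^+(s)|_1+\iint f\psi+C_{\lambda,\theta}\Big(\iint\frac{(w-az)^2}a\Big)^{1/2}.
\end{equation}

The function $a_\ve=(|w|+\ve)/(|z|+\ve)$ is bounded above and below by positive constants. Since $zw\ge0$,
$$\frac{(w-a_\ve z)^2}{a_\ve}=\frac{\ve^2(|w|-|z|)^2}{(|w|+\ve)(|z|+\ve)}\le\ve\max\{|w|,|z|\}.$$
Taking for $a$ mollifications of $a_\ve$, we can make the last term of \eqref{dual} arbitrarily small. We pass to a weak$^*$ limit of $\psi$ in $L^\infty(\Sigma)$. Then we let $\theta\to\one_{\{z>0\}}$ a.e.\ and pass to a weak$^*$ limit again. This yields $\psi_\lambda$ with $0\le\psi_\lambda\le1$ and
$$0\le\lambda\iint(z^+-z\psi_\lambda)\le|z^+(s)|_1+\iint f\psi_\lambda.$$
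The right side is bounded in $\lambda$. So any weak$^*$ limit point $\psi_\infty$, as $\lambda\to\infty$, satisfies $z\psi_\infty=z^+$ a.e.\ and $0\le|z^+(s)|_1+\iint f\psi_\infty$. Since $\psi_\infty=1$ on $\{z>0\}$, $\psi_\infty=0$ on $\{z<0\}$ and $0\le\psi_\infty\le1$, the assertion follows.
\end{proof}

\begin{lemma}\label{linsup}
Let $\tau\le1$, $\bar a>0$ and $C_2\ge0$, and let $a$ be measurable with $K_1^{-1}\bar a\le a\le K_1\bar a$. Let $\theta\in L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1)$ satisfy, weakly and with initial value $0$,
$$\theta_t\le\dv(a\nabla\theta+\bar aF)+D\cdot\nabla\theta+\bar af+C_2,$$
where $|F(t)|_2+|F(t)|_\infty\le A$ and $|f(t)|_1+|f(t)|_\infty\le A^2$. Then, with $\Lambda_d$ as in \eqref{Lambda},
$$\theta\le C\big(A\Lambda_d(\bar a\tau)+A^2\Lambda_d(\bar a\tau)^2\big)+C_2\tau,$$
where $C$ depends only on $d$, $K_1$ and $|\dv D|_\infty$.
\end{lemma}

\begin{proof}
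Let $\mathcal U(t,r)$ be the evolution family of $h_t=\dv(a\nabla h)+D\cdot\nabla h$. Both $\mathcal U(t,r)$ and its adjoint have norm at most $\exp(|\dv D|_\infty)$ on $L^1$ and on $L^\infty$. Solutions of this equation, and of its time-reversed adjoint, satisfy
$$\frac d{dt}|h|_2^2+2K_1^{-1}\bar a|\nabla h|_2^2\le|\dv D|_\infty|h|_2^2.$$
As in \cite{Nash}, the inequality $|h|_2^{2+4/d}\le C|\nabla h|_2^2|h|_1^{4/d}$ then bounds the $L^1\to L^2$ norms of $\mathcal U(t,r)$ and of its adjoint by $C(\bar a(t-r))^{-d/4}$. By duality and interpolation,
\begin{equation}\label{nash}
|\mathcal U(t,r)h|_\infty\le C(\bar a(t-r))^{-d/(2p)}|h|_p,\qquad1\le p\le\infty.
\end{equation}

By the weak maximum principle, $\theta\le\theta^F+\theta^f+C_2t$. Here $\theta^F$ and $\theta^f$ solve the linear equation with zero initial value and sources $\bar a\dv F$ and $\bar af$, respectively. Duhamel's formula and \eqref{nash} give
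$$|\theta^f(t)|_\infty\le CA^2\int_0^{\bar a\tau}\min\{1,\sigma^{-d/2}\}d\sigma\le CA^2\Lambda_d(\bar a\tau)^2.$$

Fix $t$ and put $\tau_j=2^{-j}t$, $j\ge1$. Let $h_j$ be the solution with zero initial value and source $\bar a\dv F$ restricted to $[t-2\tau_j,t-\tau_j]$. By the energy estimate, $\theta^F(t)=\sum_jh_j(t)$ in $L^2$. For $p\ge2$, testing with $|h_j|^{p-2}h_j$ (truncated at large values, if necessary) gives
$$\frac d{dt}|h_j|_p^p\le C_p\bar a|F|_p^2|h_j|_p^{p-2}+C|h_j|_p^p.$$
Hence $|h_j(t-\tau_j)|_p\le C_pA(\bar a\tau_j)^{1/2}$. We apply \eqref{nash} on $[t-\tau_j,t]$, with $p=2d$ and with $p=2$, and obtain
$$|\theta^F(t)|_\infty\le CA\sum_{j\ge1}\min\big\{(\bar a\tau_j)^{1/4},(\bar a\tau_j)^{1/2-d/4}\big\}\le CA\Lambda_d(\bar a\tau).$$
Adding the two bounds proves the lemma.
\end{proof}

\end{document}
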